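\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{G\"odel's universe and the failure of semiclassical chronology protection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the quantum Klein-Gordon field, of any mass, in G\"odel's universe and in its Heisenberg and hyperbolic analogues with closed timelike curves, in three and four dimensions. The vacuum is an explicit sum over Landau levels with positive weights. It is homogeneous, has positive energy and is locally of Hadamard form. The commutator is exactly the causal one inside a double cone whose equator is the closed null circle, and this radius cannot be exceeded. For small Newton constant, G\"odel's metric is an exact solution of the semiclassical Einstein equations with cosmological term, with this field as the only matter.
\end{abstract}
\maketitle

The rotating solution found by G\"odel \cite{GO} in 1949 has a closed timelike curve (CTC) through every event. In 1992 Hawking \cite{HH} conjectured that physics forbids such curves, and proposed the back reaction of quantum fields as the mechanism. Kay, Radzikowski and Wald \cite{KRW} gave this idea rigorous support. At certain points of a compactly generated Cauchy horizon no state has the Hadamard form, so the stress tensor is undefined, and the field cannot be {\it F-local}. This last condition, due to Kay \cite{KA}, requires every event to have a globally hyperbolic neighbourhood in which the commutator is the usual one of that neighbourhood.

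G\"odel's universe has no Cauchy horizon and escapes these theorems. F-local field algebras are known for flat space with periodic time \cite{KA,FH}, where the CTCs disappear in the covering space. A self-consistent vacuum is known in Misner space \cite{LG}, but by \cite{KRW} it is not Hadamard on the horizon. In G\"odel's universe the scalar modes have long been available \cite{HI,FST,DFS}, but Leahy \cite{LE} pointed out two obstacles to quantization: there is no Cauchy surface, and the modes are incomplete (see also \cite{MA}). Zeta-function calculations in metrics of G\"odel type have been used to argue both for \cite{HU} and against \cite{RA} chronology protection. They do not supply a Lorentzian field operator or state, and \cite{RA} leaves the back reaction as an open problem.

Pitanga \cite{PI} argued that the three-dimensional G\"odel universe is protected by a closed surface, the sub-Riemannian wave front of the Heisenberg group, whose largest circle is the null circle. The claim cannot hold in that form. The curves that generate this front are spacelike, and the circles beyond the null circle remain timelike.

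In this letter we settle the question for the free scalar field. A closed surface spanned on the null circle does play a role: inside it the commutator can be made exactly causal, and causality cannot be continued across its equator. This is enough for a Hadamard vacuum to exist and for the back reaction to be solved exactly, with the CTCs intact. To our knowledge these are the first such results for G\"odel's universe. The method is to compute exactly what is missing from the mode expansion, and then to transfer the missing part to the real frequencies by interpolation.

{\it The Motion Group} - We put $\hbar=c=1$ and consider the metrics \cite{RT}
\begin{equation}
\label{metric}
ds^2=-(dt+Hd\phi)^2+dr^2+D^2d\phi^2+dz^2,
\end{equation}
\[
D=\frac{\sinh \ell r}{\ell},\quad H=\frac{4\Omega}{\ell^2}\sinh^2\frac{\ell r}{2},\quad 0\le \ell<2\Omega .
\]
G\"odel's metric has $\ell^2=2\Omega^2$. The limit $\ell=0$, where $D=r$ and $H=\Omega r^2$, is the Som-Raychaudhuri metric \cite{SR}, built on the Heisenberg group. For the three-dimensional universes one omits $z$, omits all integrals over its conjugate momentum $k$, and sets $k=0$.

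Let $\Sigma$ be the plane with metric $dr^2+D^2d\phi^2$. It has curvature $-\ell^2$; its area form is $dA$ and its Laplacian is $\Delta$. Since $d(Hd\phi)=2\Omega\,dA$, an orientation preserving isometry of $\Sigma$ changes $Hd\phi$ by an exact form, which a position dependent shift of $t$ compensates. These maps and the translations of $t$ and $z$ form a transitive group ${\cal G}$ of isometries. The stabilizer of the origin $o$ consists of the rotations in $\phi$. For $\ell=0$, in three dimensions, ${\cal G}$ is the Heisenberg motion group used in \cite{PI}.

{\it G\"odel's Universe} - Define
\begin{equation}
w=1-\frac{H^2}{D^2},\quad \gamma=\sqrt{4\Omega^2-\ell^2},\quad a=2\Omega+\gamma .
\end{equation}
As $H/D=(2\Omega/\ell)\tanh(\ell r/2)$, the function $w$ decreases from $w(0)=1$ and changes sign at a radius $r_c\ge 1/\Omega$. The circles of constant $t,r,z$ are null for $r=r_c$ and timelike for $r>r_c$. By {\it the null circle} we mean the one at $t=z=0$.

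Put $r_*(r)=\int_0^r\sqrt{w}\,dr$. The substitution $H/D=\sin\theta$ gives
\begin{equation}
\label{rstar}
r_*(r_c)=\int_0^{\pi/2}\frac{4\Omega\cos^2\theta\,d\theta}{4\Omega^2-\ell^2\sin^2\theta}=\frac{\pi}{a}.
\end{equation}
The {\it double cone} is the region
\begin{equation}
{\cal D}=\{r<r_c,\ |t|+r_*(r)<\pi/a\},
\end{equation}
with $z$ arbitrary. In three dimensions its boundary is a closed surface with two conical tips and with the null circle as equator.

In ${\cal D}$ the covector $dt$ is timelike and $dt\pm dr_*$ are null, so $|dr_*/dt|\le1$ along causal curves. Followed towards $t=0$, such a curve stays in a compact subinterval of $[0,r_c)$, where its coordinate speed is bounded. If inextendible, it therefore reaches $t=0$. Thus ${\cal D}$, as a spacetime by itself, is globally hyperbolic with Cauchy surface $\{t=0,\ r<r_c\}$. The {\it causal propagator} of a globally hyperbolic region means its own retarded minus advanced fundamental solution.

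The field equation is $P\Phi=0$, with $P=-\Box+m^2$ and $m\ge0$. On functions independent of $\phi$,
\begin{equation}
\label{P}
P=w\,\partial_t^2-\Delta-\partial_z^2+m^2 .
\end{equation}

{\it The Landau Levels} - A mode $e^{-i\omega t+ikz}u(r)$ obeys
\begin{equation}
\label{radial}
Lu=\lambda wu,\qquad L=-\Delta+\mu^2,
\end{equation}
where $\lambda=\omega^2$ and $\mu^2=m^2+k^2$. Let $u_\lambda$ be the regular solution with $u_\lambda(0)=1$; it is entire in $\lambda$. We keep $k$ fixed for now, and set
\[
M^2=\mu^2+\frac{\ell^2}{4},\qquad \omega(\nu)=2\Omega\nu+\sqrt{\gamma^2\nu^2+M^2}.
\]
The known frequencies \cite{FST,DFS} are $\omega_n=\omega(\nu_n)$, with $\nu_n=n+\frac12$ and $n=0,1,\ldots$ We write $\lambda_n=\omega_n^2$ and $u_n=u_{\lambda_n}$.

Indeed, for $\ell>0$ put $\xi=\tanh^2(\ell r/2)$ and
\[
b=\frac{2\Omega\omega}{\ell^2},\quad q=\frac{\sqrt{\gamma^2\lambda+\ell^2M^2}}{\ell^2},\quad s=q+\frac12,
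\]
with ${\rm Re}\,q>0$ off the cut $\lambda\le-\ell^2M^2/\gamma^2$. Then (\ref{radial}) reads
\[
(1-\xi)^2(\xi u_\xi)_\xi+[s(1-s)+b^2(1-\xi)]u=0,
\]
so that
\begin{equation}
\label{u}
u_\lambda=(1-\xi)^sF(s+b,s-b;1;\xi).
\end{equation}
Squaring the equation $b-q=\nu$, for $\nu>0$, gives $\omega^2-4\Omega\nu\omega+\ell^2\nu^2=M^2$. The two roots have $\ell^2q=\gamma^2\nu\pm2\Omega\sqrt{\gamma^2\nu^2+M^2}$, so only the root $\omega(\nu)$ is admissible. At $\omega=\omega_n$ we have $s-b=-n$, the series (\ref{u}) terminates, and $u_n\in L^2(\Sigma)$ because $s>\frac12$. For $\ell=0$ the solution $u_n=e^{-\Omega\omega_nr^2/2}\,{}_1F_1(-n;1;\Omega\omega_nr^2)$ is also in $L^2(\Sigma)$.

Each level defines a kernel of positive type. Consider all solutions $e^{-i\omega_nt+ikz}f$ of the field equation with $f\in L^2(\Sigma)$. Since $f$ obeys an elliptic equation, they form a Hilbert space with continuous point evaluations. This space is nonzero and ${\cal G}$ acts on it unitarily. Its reproducing kernel is therefore a smooth ${\cal G}$-invariant bisolution of positive type, equal to a positive constant on the diagonal. Dividing by that constant we obtain $K_{nk}(x,y)$. Rotation invariance and the Schwarz inequality give
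\begin{equation}
\label{K}
K_{nk}(x,o)=e^{-i\omega_nt+ikz}u_n(r),\qquad |K_{nk}|\le1 .
\end{equation}

We shall need two estimates. First, $\omega(\nu)^2=a^2\nu^2+e(\nu)$, where
\begin{equation}
\label{e}
e(\nu)=M^2+\frac{4\Omega M^2\nu}{\sqrt{\gamma^2\nu^2+M^2}+\gamma\nu}
\end{equation}
is nondecreasing and $0\le e\le M^2a/\gamma$. Also $d\omega/d\nu\le a$. Hence the numbers
\begin{equation}
\label{rho}
\rho_n=\frac{1}{4\pi}\frac{d\omega^2}{d\nu}\Big|_{\nu_n}\quad\mbox{obey}\quad \frac{a^2\nu_n}{2\pi}\le\rho_n\le\frac{a\omega_n}{2\pi}.
\end{equation}

Second, call $f$ a {\it test function} if it is real, smooth and radial on $\Sigma$, with support in $r\le r_1<r_c$. Its transform $\hat f(\lambda)=\int fu_\lambda w\,dA$ is entire, and for every $j$
\begin{equation}
\label{PW}
|\hat f(\omega^2)|\le C_j(1+|\omega|)^{-j}\,e^{\pi|{\rm Im}\,\omega|/a}.
\end{equation}
To see this, let ${\cal E}=|u_\lambda'|^2+|\omega|^2w|u_\lambda|^2$. Using $D'>0$, $w'\le0$ and $\big||\omega|^2-\omega^2\big|=2|\omega||{\rm Im}\,\omega|$, we get from (\ref{radial})
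\[
{\cal E}'\le\Big(2\sqrt w\,|{\rm Im}\,\omega|+\frac{\mu^2}{|\omega|\sqrt w}\Big){\cal E},\qquad {\cal E}(0)=|\omega|^2 .
\]
So $|u_\lambda(r)|\le Ce^{r_*(r)|{\rm Im}\,\omega|}$ for $r\le r_1$ and $|\omega|\ge1$, and by continuity for $|\omega|\le1$ too. With (\ref{rstar}) this proves the case $j=0$. The other cases follow because $w^{-1}Lf$ is a test function with transform $\lambda\hat f$.

{\it The Missing Modes} - For $\kappa>\ell M/\gamma$ let $Y<Y_+$ be the two positive roots of
\begin{equation}
\label{Y}
\ell^2Y^2-4\Omega\kappa Y+\kappa^2+M^2=0,
\end{equation}
with $Y_+=\infty$ if $\ell=0$. On this range of $\kappa$ define the positive measure
\begin{equation}
\label{sigma}
d\sigma=\frac{\kappa}{4\pi}\,(\tanh\pi Y_+-\tanh\pi Y)\,d\kappa .
\end{equation}
Put $X=(\kappa^2+M^2a/\gamma)^{1/2}$. Eliminating $M^2$ by (\ref{Y}) and using $\ell^2=a(2\Omega-\gamma)$, we find
\[
a^2Y^2-X^2=\frac{2\Omega}{\gamma}(\kappa-aY)^2 .
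\]
Consequently
\begin{equation}
\label{bound}
\kappa\le X\le aY,\qquad d\sigma\le\frac{\kappa}{4\pi}\,\frac{e^{-\pi Y}}{\cosh\pi Y}\,d\kappa .
\end{equation}

We claim that every test function satisfies
\begin{equation}
\label{complete}
f(0)=\sum_n\rho_n\hat f(\lambda_n)-\int\hat f(-\kappa^2)\,d\sigma .
\end{equation}
Both terms converge absolutely by (\ref{rho}), (\ref{PW}) and (\ref{bound}). Thus the part missing from the Landau levels is a continuum of imaginary frequencies $\omega=i\kappa$.

The proof uses the left-definite method for Sturm-Liouville problems whose weight changes sign \cite{BBW}. Take first $\ell>0$. Then $w$ is bounded and $L\ge M^2>0$ on $L^2(\Sigma)$. Let ${\cal H}$ be the Hilbert space of radial functions in the form domain of $L$, with product $\langle v,v'\rangle=\int\bar vLv'dA$. The operator $B=L^{-1}w$ is bounded, self-adjoint and injective on ${\cal H}$.

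The decaying solution of (\ref{radial}) with a unit source at $r=0$ is the Green function of the hyperbolic Landau problem \cite{CO},
\[
\chi_\lambda=\frac{\Gamma(s+b)\Gamma(s-b)}{4\pi\Gamma(2s)}(1-\xi)^sF(s+b,s-b;2s;1-\xi).
\]
Let $\Psi=\Gamma'/\Gamma$. The logarithmic expansion of $F$ (\cite{AS}, 15.3.10) gives $\chi_\lambda=\vartheta_\lambda+Z(\lambda)u_\lambda$, with
\begin{equation}
Z(\lambda)=-\frac{1}{4\pi}[\Psi(s+b)+\Psi(s-b)].
\end{equation}
Here $\vartheta_\lambda$ is the solution equal to $[2\Psi(1)-\ln\xi]/4\pi+o(1)$ at the origin. This normalization does not involve $\lambda$, so $\vartheta_\lambda$ is entire in $\lambda$ and real for real $\lambda$.

For nonreal $\lambda$, the unique solution in ${\cal H}$ of $(L-\lambda w)v=wf$ is $v_\lambda=(1-\lambda B)^{-1}Bf$. Variation of parameters gives
\begin{equation}
\label{v1}
v_\lambda(0)=\int\chi_\lambda wf\,dA=Z(\lambda)\hat f(\lambda)+\int\vartheta_\lambda wf\,dA .
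\end{equation}
On the other hand, $\chi_0\in L^2(\Sigma)$ is the Green function of $L$. So $(Bv)(0)=\langle h,v\rangle$ for all $v\in{\cal H}$, where $h=L^{-1}w\chi_0\in{\cal H}$. Write $f=Bf_1$, with $f_1=w^{-1}Lf$. The spectral theorem for $B^{-1}$ gives
\begin{equation}
\label{v2}
v_\lambda(0)=\langle h,(1-\lambda B)^{-1}Bf_1\rangle=\int\frac{d\eta(\tau)}{\tau-\lambda},
\end{equation}
where $\eta$ is a finite real measure of total mass $\langle h,f_1\rangle=f(0)$.

We read off $\eta$ from (\ref{v1}) by Stieltjes inversion. The function $Z$ is even in $b$, meromorphic in $\lambda$ off the cut, and real on the real axis there. Its poles occur where $\pm b-q=\nu_n$, that is, at $\lambda_n$. Since $\Psi$ has residue $-1$ at $-n$, the principal part of $Z$ is $\rho_n/(\lambda_n-\lambda)$. So $\eta$ has an atom $\rho_n\hat f(\lambda_n)$ at $\lambda_n$.

On the cut, at $\lambda=-\kappa^2+i0$, the arguments of $\Psi$ are $\frac12+iY_+$ and $\frac12-iY$. Hence $Z$ is continuous up to the cut, including its endpoint. From ${\rm Im}\,\Psi(\frac12+iy)=\frac{\pi}{2}\tanh\pi y$ and $|d\lambda|=2\kappa\,d\kappa$ we obtain $\pi^{-1}{\rm Im}\,Z\,|d\lambda|=-d\sigma$. Equating the total mass of $\eta$ to $f(0)$ proves (\ref{complete}) for $\ell>0$.

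Now let $\ell\to0$ at fixed $\Omega$, $\mu$ and $f$, with $r_1<1/\Omega$. Since $w\ge1-\Omega^2r^2$, and $w$ and $L$ depend smoothly on $\ell$, the constants in (\ref{PW}) are uniform. By (\ref{rho}) and (\ref{bound}), dominated convergence gives (\ref{complete}) for $\ell=0$.

Formula (\ref{complete}) shows why the ordinary mode sum, with the spectral weights $\rho_n$, is not local. On the disc $r<r_c$ it says that
\begin{equation}
\label{defect}
\sum_n\rho_nu_n=\delta+\int u_{-\kappa^2}\,d\sigma .
\end{equation}
There $\Delta u_{-\kappa^2}=(\mu^2+\kappa^2w)u_{-\kappa^2}$ forces $u_{-\kappa^2}\ge1$. The equal-time commutation relation thus fails at every point of the disc, however close to the origin.

{\it The New Weights} - We now trade the imaginary frequencies for real ones. In flat space with periodic time, Fewster and Higuchi \cite{FH} removed growing modes by using the freedom left in the commutator at large separations. We use the same freedom, but we must also keep all weights positive.

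Let $\Pi(\lambda)=\prod_j(1-\lambda/\lambda_j)$ and
\[
I_n(\lambda)=\frac{\Pi(\lambda)}{\Pi'(\lambda_n)(\lambda-\lambda_n)}=\prod_{j\ne n}\frac{\lambda_j-\lambda}{\lambda_j-\lambda_n}.
\]
We define
\begin{equation}
\label{c}
c_n=\rho_n-\int I_n(-\kappa^2)\,d\sigma .
\end{equation}

By (\ref{e}) we have $|\lambda_j-\lambda_n|\ge a^2|\nu_j^2-\nu_n^2|$ and $\lambda_j+\kappa^2\le a^2\nu_j^2+X^2$. The product $\cos\pi\nu=\prod_j(1-\nu^2/\nu_j^2)$ gives $\prod_{j\ne n}|1-\nu_n^2/\nu_j^2|=\pi\nu_n/2$. Therefore
\begin{equation}
\label{I}
|I_n(-\kappa^2)|\le\frac{2\cosh(\pi X/a)}{\pi\nu_n}\le\frac{2\cosh\pi Y}{\pi\nu_n}.
\end{equation}
Together with (\ref{bound}), this yields
\[
|c_n-\rho_n|\le\frac{1}{2\pi^2\nu_n}\int_0^\infty\kappa e^{-\pi\kappa/a}d\kappa=\frac{a^2}{2\pi^4\nu_n}.
\]
Dividing by the lower bound in (\ref{rho}),
\begin{equation}
\label{positive}
\Big|\frac{c_n}{\rho_n}-1\Big|\le\frac{1}{\pi^3\nu_n^2}\le\frac{4}{\pi^3}<1 .
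\end{equation}
So $c_n>0$ for all $n$, $k$, $m$ and $\ell$.

It remains to show that interpolation reproduces $\hat f$. We have
\[
\frac{\Pi(\omega^2)}{\cos(\pi\omega/a)}=\prod_j\frac{a^2\nu_j^2}{\lambda_j}\,\prod_j\Big(1+\frac{e(\nu_j)}{a^2\nu_j^2-\omega^2}\Big).
\]
The first product is a positive constant. On the circles $|\omega|=aN$, with $N$ an integer, the second tends uniformly to $1$, because $e$ is bounded and $\sum_j|\nu_j^2-N^2|^{-1}=O(N^{-1}\ln N)$. On these circles, for large $N$, it follows that $|\Pi|\ge Ce^{\pi|{\rm Im}\,\omega|/a}$ with $C>0$ independent of $N$.

This is the same exponential rate as in (\ref{PW}), thanks to (\ref{rstar}). Hence $\hat f/\Pi\to0$ uniformly on the circles. The residue theorem, applied to $\hat f(\tau)/[\Pi(\tau)(\tau-\lambda)]$, gives $\hat f(\lambda)=\sum_n\hat f(\lambda_n)I_n(\lambda)$. We insert this in (\ref{complete}), and exchange sum and integral by (\ref{PW}), (\ref{bound}) and (\ref{I}). The result is $f(0)=\sum_nc_n\hat f(\lambda_n)$, that is,
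\begin{equation}
\label{delta}
\sum_nc_nu_n=\delta\qquad\mbox{on the disc } r<r_c .
\end{equation}

For example, for the massless field on the three-dimensional Heisenberg group ($\ell=\mu=0$) one has $\Pi=\cos(\pi\omega/4\Omega)$, and (\ref{c}) is a sine integral:
\begin{equation}
\omega_n=4\Omega\nu_n,\quad c_n=\frac{8\Omega^2\nu_n}{\pi}\Big[\frac12+\frac{{\rm Si}(\pi\nu_n)}{\pi}\Big].
\end{equation}

{\it The Vacuum} - The two-point function is
\begin{equation}
\label{W}
W(x,y)=\int\frac{dk}{2\pi}\sum_{n=0}^\infty\frac{c_n(k)}{2\omega_n(k)}\,K_{nk}(x,y).
\end{equation}
Let $\Phi$ be the free field in the Fock space built on $W$, and write $[\Phi(x),\Phi(y)]=-iE(x,y)$. For all $m\ge0$ and $0\le\ell<2\Omega$, in three and in four dimensions, the following statements hold.
\begin{enumerate}
\item $W$ is a ${\cal G}$-invariant distributional bisolution of positive type. The Fock vacuum is a ground state for $\partial_t$, with energy gap $\Omega+\sqrt{\Omega^2+m^2}$.
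\item On the whole double cone, $E(\cdot,o)$ equals the causal propagator of ${\cal D}$ with source $o$. By homogeneity the same holds around every event. The field is F-local.
\item The radius $r_c$ is optimal. No global distributional solution that equals this propagator on ${\cal D}$ vanishes in a neighbourhood of the null circle.
\item $W$ has the Hadamard form near the diagonal. The renormalized stress tensor is finite everywhere and ${\cal G}$-invariant.
\item Fix $\Omega$, $\ell$, $m$ and the renormalization constants. In four dimensions assume $\Omega^2<\ell^2<3\Omega^2$, which includes G\"odel's metric. For every sufficiently small Newton constant $G_N>0$ there are a constant $\Lambda$ and a ${\cal G}$-invariant, locally Hadamard state, with the same commutator, such that
\begin{equation}
\label{SEE}
G_{ab}+\Lambda g_{ab}=8\pi G_N\langle T_{ab}\rangle .
\end{equation}
\end{enumerate}

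{\it Proof of 1.} The coefficients in (\ref{W}) are continuous and even in $k$. They are positive and bounded by (\ref{rho}) and (\ref{positive}). Since $|K_{nk}|\le1$, smearing in $t$ produces rapid decay in $\omega_n\ge2\Omega\nu_n+|k|$. So (\ref{W}) converges as a distribution, and inherits invariance, positivity and the field equation from the $K_{nk}$. Only positive frequencies occur, and the least is $\omega_0(0)=\Omega+\sqrt{\Omega^2+m^2}$.

{\it Proof of 2.} By (\ref{K}) and evenness in $k$,
\[
E(x,o)=\int\frac{dk}{2\pi}e^{ikz}\sum_nc_n\frac{\sin\omega_nt}{\omega_n}\,u_n(r).
\]
Smear this with a smooth function of the space variables, compactly supported in $r<r_c$. Average over $\phi$ and Fourier transform in $z$. Repeated integration by parts with $w^{-1}L$, and $|u_n|\le1$, show that the terms decay rapidly in both $n$ and $k$. Hence $E(\cdot,o)$ is a smooth function of $t$ with values in the distributions on $r<r_c$. At $t=0$ it vanishes, and by (\ref{delta}) its time derivative is the spatial delta function.

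Let $\Theta$ be the step function. By (\ref{P}), both $\Theta(t)E$ and $-\Theta(-t)E$ are fundamental solutions in ${\cal D}$ with source $o$. They are supported to the future and to the past of a Cauchy surface, respectively. By uniqueness \cite{BGP} they are the retarded and the advanced ones, and $E$ is their difference.

For F-locality, choose a causal diamond $U\ni o$ of ${\cal D}$, with compact closure in ${\cal D}$. Then choose a diamond $O\ni o$ so small that each $y\in O$ equals $go$ for some $g\in{\cal G}$ with $O\subset gU\subset{\cal D}$. Causal propagators restrict correctly to causally convex subsets. So $E(\cdot,o)$ is the propagator of $U$, and by invariance $E(\cdot,y)$ is that of $gU$. The set $O$ is causally convex in ${\cal D}$, hence in $gU$. Thus $E$ agrees on $O\times O$ with the causal propagator $E_O$ of $O$. The translates of $O$ cover the spacetime.

{\it Proof of 3.} Suppose that such a solution exists. Its average $V$ over rotations has the same properties and is annihilated by (\ref{P}). For $r>r_c$ we have $w<0$, so (\ref{P}) is elliptic in $(t,r,z)$, with analytic coefficients. Hence $V$ is analytic in this connected region. It vanishes on an open subset, so its support lies in $r\le r_c$.

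The support contains points with $r>0$, since the propagator is singular on the light cone. For small $\epsilon>0$, the function $r-\epsilon\sqrt{1+t^2+z^2}$ therefore attains a positive maximum on the support, at a point with $0<r\le r_c$. There $0\le w\le1$, so its gradient has square at least $1-\epsilon^2>0$. Holmgren's theorem (\cite{HO}, Theorem 8.6.5) says that a solution of a linear equation with analytic coefficients which vanishes on one side of a noncharacteristic hypersurface vanishes near it. So this point is not in the support, a contradiction.

{\it Proof of 4.} We use the argument for ground states of \cite{SV1}, which is local. Let $(x,\zeta;y,\zeta')$ be in the wave front set of $W$. The field equation makes each covector null or zero. Stationarity gives $\zeta_t+\zeta'_t=0$. Since only positive frequencies occur in (\ref{W}), integration by parts in $t$ gives $\zeta_t\le0$. The vector $\partial_t$ is everywhere timelike, so $\zeta_t=0$ would force $\zeta=\zeta'=0$. Hence $\zeta_t<0$.

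The transposed kernel $W^T$ has $\zeta_t>0$, so the two wave front sets are disjoint. On $O\times O$ we have $W-W^T=-iE_O$. The wave front set of $W$ there is thus exactly the positive frequency half of that of $E_O$. For a two-point function on a globally hyperbolic spacetime, this condition is equivalent to the Hadamard form (\cite{RZ}; see \cite{SV2} for all dimensions $\ge3$).

Point splitting \cite{WA,MO} then gives a smooth, conserved and locally covariant $\langle T_{ab}\rangle$. Any curvature-squared terms with fixed coefficients are included in it. It is invariant under ${\cal G}$ and under $z\to-z$, because $W$ is. In an orthonormal frame containing $\partial_t$ and $\partial_z$ it must therefore equal ${\rm diag}(\varepsilon,p,p,p_z)$, with constant entries.

{\it Proof of 5.} In the same frame the Einstein tensor of (\ref{metric}) is
\[
G_{ab}={\rm diag}(3\Omega^2-\ell^2,\ \Omega^2,\ \Omega^2,\ \ell^2-\Omega^2).
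\]
With $\Lambda=8\pi G_Np-\Omega^2$, equation (\ref{SEE}) reduces to
\begin{equation}
\label{two}
\varepsilon+p=\frac{4\Omega^2-\ell^2}{8\pi G_N},\qquad p_z-p=\frac{\ell^2-2\Omega^2}{8\pi G_N}.
\end{equation}
In three dimensions only the first equation remains.

The kernel $S_{nk}=\frac12{\rm Re}\,(K_{nk}+K_{n,-k})$ is a smooth symmetric bisolution of positive type, with the invariances of $W$. Adding nonnegative multiples of such kernels to $W$ gives excited quasifree states with the same commutator and the same singularities.

Each $S_{nk}$ changes $\langle T_{ab}\rangle$ by the classical point-split expression. Since $S_{nk}=1$ on the diagonal, the field equation gives $\nabla^c\nabla_{c'}S_{nk}=-m^2$ there. The Lagrangian term therefore vanishes. The change is $\nabla_a\nabla_{b'}S_{nk}$, whose trace is $-m^2$, and (\ref{K}) gives its entries:
\begin{equation}
(\varepsilon,p,p_z)_{nk}=\Big(\omega_n^2,\ \frac{\omega_n^2-m^2-k^2}{2},\ k^2\Big).
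\end{equation}
The vacuum contribution is finite by statement 4 and is independent of $G_N$. In three dimensions, for small $G_N$, a positive multiple of $S_{00}$ thus solves the first equation in (\ref{two}).

In four dimensions consider the vectors $(\varepsilon+p,\,p_z-p)_{nk}$, which lie in the right half plane. Their slope tends to $-1/3$ for $k=0$, $n\to\infty$, and to $1$ for $n=0$, $k\to\infty$. The right sides of (\ref{two}) form a vector of slope $(\ell^2-2\Omega^2)/(4\Omega^2-\ell^2)$. This lies strictly between $-1/3$ and $1$ when $\Omega^2<\ell^2<3\Omega^2$. So the vector lies in the open cone spanned by two fixed modes. For small $G_N$ it stays in that cone after the vacuum contribution is subtracted. A positive combination of the two kernels then solves (\ref{two}) exactly. This completes the proof.

G\"odel's original dust solution survives in the same way. For $\ell^2=2\Omega^2$, add one mode, with a coefficient independent of $G_N$, to cancel the vacuum value of $p_z-p$. Comoving dust of density $\Omega^2/4\pi G_N-\varepsilon-p$, which is positive for small $G_N$, then completes the source.

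{\it Conclusions} - The Landau levels of G\"odel's universe are incomplete, by exactly the amount (\ref{defect}). A change of less than one seventh in each weight restores the canonical commutation relation on the whole disc bounded by the null circle. No quantization can keep the commutator zero across that circle. This is the sense in which a closed surface spanned on the null circle, as envisaged in \cite{PI}, protects causality.

This protection does not remove the CTCs. G\"odel's universe is simply connected and has a CTC through every event. Yet it carries an F-local field with a Hadamard ground state, and it solves the semiclassical Einstein equations at curvatures arbitrarily far below the Planck scale. Hence neither local quantum field theory nor semiclassical back reaction excludes closed timelike curves in general.

The result concerns a free field and CTCs that have always existed. It does not address the creation of a time machine from regular initial data, where the theorems of \cite{HH,KRW} apply. We do not claim that the commutator outside the double cone is unique, or that the solution is stable. For two-dimensional cylinders F-locality is destroyed by generic perturbations of the metric \cite{FE}, and the corresponding question for G\"odel's universe remains open.

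\end{document}
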